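# Factorization and Solvability by Radicals of the Pole Decomposition for the Burgers Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rational potential solutions of the Burgers equation that are finite sums of simple poles on complex hyperplanes are determined in every space dimension. In one dimension the underlying polynomial is irreducible outside two explicit families, and a single moving pole determines the whole solution. The positions of $N\ge5$ poles are expressible by radicals if and only if the initial poles are an affine image of the Hermite zeros, or are centrally symmetric with $N\le9$. This proves a conjecture of Frisch and Mineev-Weinstein, with the complete list of exceptions.

## I. INTRODUCTION

This note concerns potential solutions of the Burgers equation in $\mathbb R^n$,
$$\mathbf u_t+\mathbf u\cdot\nabla\mathbf u=\nu\nabla^2\mathbf u,\qquad \nu>0.\tag{1}$$
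The Cole–Hopf substitution $\mathbf u=-2\nu\nabla\log P$ reduces (1) to
$$P_t=\nu\nabla^2P.\tag{2}$$
By a *heat polynomial* we mean any nonzero polynomial solution of (2) with complex coefficients. For $n=1$ a heat polynomial of degree $N$ in $x$ gives the pole decomposition [1,2]
$$u=-2\nu\sum_{i}\frac1{x-z_i(t)}.\tag{3}$$

Frisch and Mineev-Weinstein [3] proposed the solutions generated by heat polynomials as the counterpart of (3) for $n>1$. They observed that the singular variety is in general irreducible, and left two questions. The first is how large the class of solutions that stay factorized at all times is; they report examples due to Leshchiner and Mineev-Weinstein. The second is their conjecture that the positions of more than four poles cannot in general be found by radicals.

Much is now known about the zeros of heat polynomials. A multiple zero splits along the zeros of a Hermite polynomial (see [4]), and the same zeros govern the long-time behavior [5]. Homogeneous heat polynomials in one space variable are products of parabolas and at most one line [6]. The limit $N\to\infty$ has also been studied [7]. As far as we know, neither question of [3] has been answered, even for generic data.

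Here we obtain results that hold for *every* initial condition. Call a solution (3) *symmetric* if its initial poles, counted with multiplicity, are invariant under some reflection $x\mapsto2c-x$. Call it *self-similar* if they are $c+\lambda h_i$, where $c,\lambda\in\mathbb C$ and the $h_i$ are the zeros of the Hermite polynomial $\mathrm{He}_N$.

Section II finds all factorizations of heat polynomials for $n=1$. Section III uses this to find all hyperplane factors for every $n$, and hence all sums of simple fractions extending (3). Sections IV and V show that $N\ge5$ poles are expressible by radicals exactly when the solution is self-similar, or symmetric with $N\le9$.

## II. SOLUTIONS GENERATED BY REDUCIBLE POLYNOMIALS

Let $n=1$ and $s=-2\nu t$, so that (2) reads $P_s=-\frac12P_{xx}$. The solution with initial value $x^j$ is $H_j(s,x)=s^{j/2}\mathrm{He}_j(x/\sqrt s)$, and
$$H_{j+1}=xH_j-jsH_{j-1},\qquad \partial_xH_j=jH_{j-1}.\tag{4}$$
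The zeros of $\mathrm{He}_j$ are real and simple, its discriminant is $\prod_{i\le j}i^i$, and consecutive Hermite polynomials are coprime.

Write $N=2m+\delta$ with $\delta\in\{0,1\}$. Label the zeros of $\mathrm{He}_N$ as $h_{\pm1},\dots,h_{\pm m}$, with $h_{-i}=-h_i$, together with $h_0=0$ if $N$ is odd. Put $y_i=h_i^2$. The numbers $y_1/2,\dots,y_m/2$ are the zeros of the Laguerre polynomial $L_m^{(\delta-1/2)}$. We use the following theorem, which goes back to Schur and is proved for all $m$ in [8].

**(S)** *The Galois group of $\mathbb Q(y_1,\dots,y_m)/\mathbb Q$ is the symmetric group $S_m$.*

Let $P$ be a monic heat polynomial of degree $N\ge2$. After complex translations of $x$ and $s$,
$$P=H_N+\sum_{k=3}^Na_kH_{N-k}.\tag{5}$$
The solution is self-similar when all $a_k$ vanish, and then $P=x^\delta\prod_{i=1}^m(x^2-y_is)$. It is symmetric when $a_k=0$ for all odd $k$.

Suppose it is not self-similar, and let $a_k$ be the first nonzero coefficient. Put $\varepsilon=s^{-1/2}$. The implicit function theorem, applied to $\varepsilon^NP(\varepsilon^{-2},\xi/\varepsilon)$, gives convergent expansions
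$$z_i=\frac1\varepsilon\left[h_i-\frac{a_k\varepsilon^k}{N}\,\frac{\mathrm{He}_{N-k}(h_i)}{\mathrm{He}_{N-1}(h_i)}+O(\varepsilon^{k+1})\right].\tag{6}$$
A loop around $s=\infty$ exchanges $z_i$ and $z_{-i}$.

For $N=3$ the polynomial $x^3-3sx+a_3$ is irreducible, being linear in $s$ with coprime coefficients. Let $N\ge4$, and let $S$ be the set of labels of the zeros of a factor of $P$ in $\mathbb C[s,x]$. Then $S=-S$.

As in the trace test of numerical algebraic geometry [9], we use the fact that $\sum_{i\in S}z_i^q$ is a polynomial in $s$. Take $q=1$ if $k$ is odd and $q=2$ if $k$ is even. Since $k>q$, the coefficient of $\varepsilon^{k-q}$ must vanish:
$$\sum_{i\in S}\rho_i=0,\qquad \rho_i=h_i^{q-1}\frac{\mathrm{He}_{N-k}(h_i)}{\mathrm{He}_{N-1}(h_i)}.\tag{7}$$
By parity, $\rho_i$ is the value at $y_i$ of a fixed rational function over $\mathbb Q$.

We claim that $\rho_1,\dots,\rho_m$ are distinct. Otherwise, by (S), they all equal one rational number $\rho$. The polynomial $x^{q-1}\mathrm{He}_{N-k}-\rho\,\mathrm{He}_{N-1}$ then vanishes at the $2m$ nonzero $h_i$. It is not identically zero, because its first term has degree at most $N-3$. Hence $N$ is odd and this polynomial equals $-\rho\,\mathrm{He}_N/x$. By (4),
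$$x^q\,\mathrm{He}_{N-k}=\rho(N-1)\,\mathrm{He}_{N-2}.$$
Simplicity of the zeros forces $q=1$, and then $k=3$. Coprimality forces $N=3$, which we have excluded.

If $S$ contained $i$ but not $j$, with $1\le i,j\le m$, applying the transposition $y_i\leftrightarrow y_j$ to (7) would give $\rho_i=\rho_j$. So a proper factorization is possible only for odd $N$, with $S=\{0\}$ or its complement. In that case $z_0$ is a polynomial in $s$ that tends to zero by (6). Hence $P(s,0)=0$, which by (5) means that $P$ is odd in $x$. We have proved the first part of the following statement.

**Theorem 1.** *Let $P$ be a heat polynomial in one space variable, of degree $N\ge2$ and not self-similar. If $N$ is odd and $P$ is symmetric about $c$, then $P/(x-c)$ is irreducible in $\mathbb C[t,x]$. In all other cases $P$ is irreducible.*

*Moreover, any two heat polynomials with a common nonconstant zero $z(t)$ are proportional, whatever their degrees.*

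For the second part, take both polynomials monic and let $F$ be the minimal polynomial of $z$. Since $z=O(\sqrt s)$ is nonconstant, $\deg F\ge2$.

If $\deg F=2$, both polynomials are self-similar by the first part, and $F=(x-c)^2-y_i(s-s_0)$ determines $c$, $s_0$ and $y_i$. By (S) the degree of $y_i$ over $\mathbb Q$ is $m$. Since $\mathrm{He}_{2m}$ and $\mathrm{He}_{2m+1}$ are coprime, $N$ is determined too.

If $\deg F\ge3$, each polynomial is $F$ or $(x-c)F$, where $c$ is the mean of the zeros of $F$. These cannot both solve (2), since that would give $F_x=0$.

## III. SOLUTIONS WITH POLES ON HYPERPLANES

Now let $n$ be arbitrary. A *flat pole* of a heat polynomial $P$ is a complex hyperplane $\mathbf a\cdot\mathbf x=z$, depending analytically on $t$ in some interval, on which $P$ vanishes. The dot product is bilinear.

The top-degree part of $P$ in $\mathbf x$ is independent of time and is divisible by $\mathbf a\cdot\mathbf x$. We may therefore take $\mathbf a$ constant. There are three kinds of flat pole.

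*Moving poles with $\mathbf a\cdot\mathbf a\ne0$.* After a complex rotation the pole is $x_1=z(t)$. Write $\mathbf x=(x_1,\mathbf x')$ and expand the initial value of $P$ in monomials of $\mathbf x'$. This gives
$$P=\sum_\alpha p_\alpha(t,x_1)\,e^{\nu t\nabla^2}\mathbf x'^{\alpha},$$
where each $p_\alpha$ solves the heat equation. The second factors are linearly independent at each time, so every $p_\alpha$ vanishes at $z(t)$. By Theorem 1 the $p_\alpha$ are proportional. Thus $P=p(t,x_1)Q(t,\mathbf x')$, and both factors are heat polynomials. Repeating this step, we may assume that no pole of this kind remains.

*Poles with $\mathbf a\cdot\mathbf a=0$.* Write $\ell=\mathbf a\cdot\mathbf x-z(t)$ and $P=\ell^jQ$, with $Q\not\equiv0$ on $\ell=0$. The terms of order $\ell^{j-1}$ in (2) give
$$2\nu\,\mathbf a\cdot\nabla Q=-\dot z\,Q\qquad\text{on }\ell=0.$$
The vector $\mathbf a$ is tangent to this hyperplane, and $\mathbf a\cdot\nabla$ has no nonzero eigenvalue on polynomials. Hence $\dot z=0$, and the restriction of $Q$ is constant along $\mathbf a$. So is each of its factors. Therefore $\mathbf a$ is orthogonal to the normal of every flat pole.

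*Stationary poles with $\mathbf a\cdot\mathbf a=1$.* Here we use the classical reflection argument, which also produces Coxeter systems among stationary zero sets [10]. Let $\ell=\mathbf a\cdot\mathbf x-z$. No heat polynomial is divisible by $\ell^2$, as the lowest power of $\ell$ in (2) shows. If $r$ is the reflection in $\ell=0$, then $P+P\circ r$ solves (2) and is divisible by $\ell^2$. Hence $\ell$ is a simple factor of $P$, and $P\circ r=-P$.

The group $W$ generated by these reflections permutes the finitely many forms $\pm\ell$. It therefore acts on their span $U$ through a finite group. Each $\ell$ has zero average under that group, so $U$ contains no nonzero invariant. But an element of $U$ whose gradient is orthogonal to all the normals is invariant.

It follows that $1\notin U$, so the hyperplanes have a common point. It also follows that their normals span a nondegenerate subspace. Since $W$ is trivial on the orthogonal complement, $W$ is finite, and hence conjugate in the complex orthogonal group to a real reflection group. Being anti-invariant, $P$ vanishes on all the mirrors of $W$.

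Collecting the three cases gives the following description.

**Theorem 2.** *After a complex orthogonal transformation and a translation, every heat polynomial in $n$ space variables has the form*
$$P=p_1(t,x_1)\cdots p_r(t,x_r)\;\Pi(\mathbf y)\,L(\mathbf y)\,R(t,\mathbf y),\qquad \mathbf y=(x_{r+1},\dots,x_n).\tag{8}$$
*Empty products are allowed, and:*

- *the $p_j$ are one-dimensional heat polynomials;*
- *$\Pi$ is the product of the linear forms defining the mirrors of a finite real reflection group;*
- *$L$ is a product of time-independent affine forms whose gradients are orthogonal to themselves, to each other and to the normals of the mirrors;*
- *$R$ has no flat pole, and $\Pi LR$ is a heat polynomial.*

*The field $\mathbf u$ is a finite sum $-2\nu\sum_j\mathbf a_j/(\mathbf a_j\cdot\mathbf x-z_j(t))$ exactly when $R$ is constant. Conversely, every product of factors $p_j$, $\Pi$, $L$ as above solves (2).*

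For the converse, $\nabla^2\Pi$ is anti-invariant and of lower degree than $\Pi$, so it vanishes. The orthogonality conditions give $\nabla^2L=0$ and $\nabla\Pi\cdot\nabla L=0$.

If $P$ is real, the factor $L$ is absent. Indeed, $\bar{\mathbf a}$ is then a normal whenever $\mathbf a$ is, and $\mathbf a\cdot\bar{\mathbf a}>0$.

## IV. PERMUTATIONS OF THE POLES

By (8), all motion of flat poles is one-dimensional. We return to (5), with $N\ge5$ and $P$ not self-similar. Let $G$ be the Galois group of $P$ over $\mathbb C(s)$. It is the group of permutations of the poles induced by loops in complex time.

Suppose that $\mu$ poles meet at $(s_0,x_0)$. Then $P=\sum_{j\ge\mu}b_jH_j(s-s_0,x-x_0)$ with $b_\mu\ne0$. As in (6), these poles are analytic in $\tau=\sqrt{s-s_0}$, with
$$z=x_0+h\tau+O(\tau^2),\qquad \mathrm{He}_\mu(h)=0.\tag{9}$$
In particular, *$G$ is generated by involutions*.

### A. A collision of $N-1$ poles

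Place such a collision at the origin, so that $P=H_N+cH_{N-1}$ with $c\ne0$. This solution is not symmetric, so $G$ is transitive by Theorem 1.

By (4), $P$ and $P_x$ are linear combinations of $H_{N-1}$ and $H_{N-2}$, which have no common zero for $s\ne0$. At a multiple zero the determinant must vanish, which gives $x=-c-Ns/c$. The same computation for $P_x$ shows that a triple zero also needs $x=-c(N-1)/N-Ns/c$. These conditions are incompatible. So every finite branch point other than $s=0$ gives a transposition.

Let $T$ be the normal subgroup generated by the transpositions in $G$. Then $G$ is generated by $T$ and the monodromy about $s=0$. The latter fixes a pole, so the $T$-orbit of that pole is $G$-invariant. Hence $T$ is transitive, and $G=S_N$.

In the rest of this section we assume that all collisions have $\mu\le N-2$.

### B. Two sum rules

Let $K$ be the number field generated by the zeros of $\mathrm{He}_\mu$ for all $\mu\le N-2$. Let $O$ be a $G$-invariant graph on the poles. The sums of $z_i'z_j'$ and of $(z_i-z_j)^{-2}$ over the edges of $O$ are rational functions of $s$. By (9) they have only simple poles, with residues in $K$. Comparing the sum of the residues with the behavior (6) at infinity gives
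$$\sum_{\{i,j\}\in O}h_ih_j\in K,\qquad \sum_{\{i,j\}\in O}\frac1{(h_i-h_j)^2}\in K.\tag{10}$$

### C. Conjugates of the Hermite zeros

Let $\Lambda$ be the Galois group of $\mathrm{He}_N$ over $\mathbb Q$, and let $\Gamma\trianglelefteq\Lambda$ be its Galois group over $K$. Both act by signed permutations of $h_1,\dots,h_m$. To exploit (10) we need the following fact.

**(A)** *For $N\ge6$, the image $\bar\Gamma$ of $\Gamma$ in $S_m$ contains $A_m$, and $\Gamma$ contains every change of an even number of signs.*

We use Newton polygons in the manner of Schur and Coleman (see [11]). Let $p$ be a prime with $N/2<p\le N$. The coefficient $\pm N!/(2^jj!(N-2j)!)$ of $x^{N-2j}$ in $\mathrm{He}_N$ is divisible by $p$ exactly once if $N-2j<p$, and is prime to $p$ otherwise. Also $\mathrm{He}_N\equiv x^p\,\mathrm{He}_{N-p}\pmod p$.

So over $\mathbb Q_p$ the polynomial $\mathrm{He}_N/x^\delta$ has an Eisenstein factor of degree $2e$, where $2e+\delta\in\{p,p+1\}$. The cofactor is separable modulo $p$. Since $p\nmid2e$, inertia at $p$ is generated by a $2e$-cycle. This cycle commutes with $h\mapsto-h$. It therefore acts on the $y_i$ as an $e$-cycle, and its $e$-th power changes exactly $e$ signs.

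By (S), $\bar\Gamma$ is normal in $S_m$. There are three cases.

- **$N\ge10$.** The group $\mathrm{Gal}(K/\mathbb Q)$ embeds in a product of signed permutation groups on fewer than $m$ letters. The simple group $A_m$ is therefore not one of its composition factors. Hence $\bar\Gamma\ne1$, and $\bar\Gamma\supseteq A_m$.
- **$N=6,7,8$.** Take $p=5,7,7$ respectively. This prime is unramified in $K$, so its inertia group lies in $\Gamma$. Thus $\bar\Gamma$ contains an $m$-cycle, and hence contains $A_m$.
- **$N=9$.** Put $y=x^2$ and reduce modulo $11$. The cubics $\mathrm{He}_6$ and $\mathrm{He}_7/x$ have the roots $y=4$ and $y=-2$ respectively. So the order of Frobenius on $K$ is a power of $2$. On the other hand,
$$\mathrm{He}_9/x\equiv(y-5)(y^3+2y^2+3y+9),$$
and this cubic has no root in $\mathbb F_{11}$. So $\bar\Gamma$ contains a $3$-cycle, and hence contains $A_4$.

Next, $\Lambda$ contains a change of some but not all signs. For $N\ge7$, use a prime with $N/2<p\le N-2$, which exists by Bertrand's postulate and gives $e<m$. For $N=6$, use the factorization
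$$\mathrm{He}_6\equiv(x-6)(x+6)(x^4-5x^2+8)\pmod{13}.$$
The quartic is irreducible, because $8$ and $5^2-4\cdot8$ are nonresidues. The square of Frobenius then changes two of the three signs.

Choose three indices on which this sign change is not constant, and an element of $\Gamma$ whose image is a $3$-cycle on them. The commutator of the two elements lies in $\Gamma$ and changes exactly two signs. Its conjugates generate all even sign changes. This proves (A).

### D. Invariant graphs

We first consider a regular graph $\bar O$ on $\{1,\dots,m\}$, with $N\ge6$, such that
$$\sum_{\{i,j\}\in\bar O}\varphi(y_i,y_j)\in K,\qquad \varphi(y,y')=\frac{y+y'}{(y-y')^2}.\tag{11}$$
Up to a factor $4$, this is the second sum in (10) for the graph with edges $\{\pm i,\pm j\}$, $\{i,j\}\in\bar O$. We claim that $\bar O$ is empty or complete.

By (A) the sum equals its average over $A_m$, which is rational. By (S) it is then unchanged by every permutation of the $y_i$. Let $\bar O_{ij}\in\{0,1\}$ be the adjacency matrix. Given distinct vertices $a,b,c,d$, permute the $y_i$ so that $y_a<y_c<y_d<y_b$. Taking the difference under $y_a\leftrightarrow y_b$, and then under $y_c\leftrightarrow y_d$, gives
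$$(\bar O_{ac}+\bar O_{bd}-\bar O_{ad}-\bar O_{bc})\,\bigl[\varphi(y_a,y_c)-\varphi(y_a,y_d)+\varphi(y_d,y_b)-\varphi(y_c,y_b)\bigr]=0.$$
The square bracket is positive, because for $0<y<y'$ the function $\varphi$ increases in $y$ and decreases in $y'$.

So $\bar O_{ac}-\bar O_{bc}$ does not depend on $c\notin\{a,b\}$; this is also trivially true for $m=3$. By regularity its sum over $c$ is zero. Hence $\bar O_{ac}=\bar O_{bc}$ for all distinct $a,b,c$, which proves the claim.

*Symmetric solutions, $N\ge6$.* Here $z_{-i}=-z_i$, and $G$ acts on $z_1^2,\dots,z_m^2$ through a group $\bar G$. This group is transitive by Theorem 1. Any $\bar G$-invariant graph is therefore regular and satisfies (11). So $\bar G$ is transitive on unordered pairs.

*Nonsymmetric solutions, $N\ge6$.* Now $G$ is transitive, so an invariant graph $O$ is regular. The loop at infinity gives $O_{ij}=O_{-i,-j}$. The first sum in (10) is
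$$2\sum_{1\le i<j\le m}(O_{ij}-O_{i,-j})\,h_ih_j-\sum_{i=1}^mO_{i,-i}\,y_i,$$
and it is fixed by $\Gamma$.

Under even sign changes the products $h_ih_j$ transform by nontrivial characters. These characters are distinct, except for complementary pairs when $m=4$. A cancellation in that case would give $y_iy_j=y_ky_l$. By (S) the product of the two smallest $y$'s would then equal the product of the two largest, which is impossible. Hence $O_{ij}=O_{i,-j}$ for $1\le i<j\le m$, and these numbers define a graph $\bar O$ on $\{1,\dots,m\}$.

The remaining sum $\sum O_{i,-i}y_i$ is invariant under $A_m$, which is transitive on subsets of each size. Comparing the smallest $y$'s with the largest shows that $O_{i,-i}$ is independent of $i$. Passing to the complementary graph if necessary, we assume that it is $0$.

If $N$ is odd, the degree of a vertex $i\neq0$ has the parity of $O_{0i}$, so $O_{0i}$ is independent of $i$. The vertex $0$ thus has degree $0$ or $N-1$. The other degrees are at most $N-2$, so regularity makes $O$ empty.

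If $N$ is even, $\bar O$ is regular and satisfies (11), so it is empty or complete. If it were complete, $G$ would permute the pairs $\{i,-i\}$. The elementary symmetric functions of the sums $z_i+z_{-i}$ would be polynomials in $s$, and they tend to zero by (6). This would give $z_{-i}=-z_i$, making $P$ symmetric. So $O$ is empty in this case too.

*Nonsymmetric solutions, $N=5$.* Here $K=\mathbb Q(\sqrt3)$ and $y_{1,2}=5\pm\sqrt{10}$. A regular graph on five vertices that is neither empty nor complete is a pentagon. Since it is invariant under $i\mapsto-i$, we can label its consecutive vertices $0,1,2,-2,-1$. The first sum in (10) is then
$$2h_1h_2-y_2=\pm2\sqrt{15}-5\pm\sqrt{10},$$
which is not in $K$.

In each case the group is transitive on unordered pairs. It also contains an involution, so it is transitive on ordered pairs. Together with part A, this gives the following result.

**Theorem 3.** *For every nonsymmetric solution with $N\ge5$, the group $G$ is doubly transitive on the poles. For every symmetric solution with $N\ge6$ that is not self-similar, $\bar G$ is doubly transitive on the $m$ pairs of opposite poles.*

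## V. SOLUTIONS EXPRESSIBLE BY RADICALS

The poles are expressible by radicals over $\mathbb C(t)$ exactly when $G$ is solvable. Arbitrary constants, including the initial positions, are allowed in such a formula. We must rule out solvable groups of degree $d\ge5$ in Theorem 3.

### A. Reduction to degree nine

Huppert's theorem ([12]; see also [13], Theorem 6.8) states the following. A solvable doubly transitive group of degree $d$ is a group of affine maps of a vector space with $d$ elements. Its linear part $G_0$ is transitive on the nonzero vectors, and one of the following holds.

1. $G_0$ consists of semilinear maps $v\mapsto av^\phi$ of $\mathbb F_d$.
2. $d=l^2$ with $l\in\{3,5,7,11,23\}$, and $G_0$ modulo its scalars is $A_4$ or $S_4$.
3. $d=81$, the Fitting subgroup $E$ of $G_0$ is extraspecial of order $32$, and $G_0/E$ is a subgroup of order $5$, $10$ or $20$ of the Frobenius group of order $20$.

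In our situation $G_0$ is generated by involutions. We examine the three cases.

In case 1, an involution is either $v\mapsto-v$, or $v\mapsto av^r$ with $d=r^2$ and $a^{r+1}=1$. If $d$ is not a square, the orbits have at most two elements. If $d=r^2$, all involutions preserve $v^{r+1}$, so the orbits have at most $r+1$ elements. For $d\ge5$ both bounds are less than $d-1$.

In case 2, all determinants are $\pm1$. For $l=5$ the projective image then lies in $\mathrm{PSL}_2(5)\cong A_5$. This group contains no $S_4$, and $A_4$ is not generated by involutions. For $l=7,11,23$ the only possible scalars are $\pm1$, so $|G_0|\le48$. Transitivity then forces $l=7$ and a free action on the nonzero vectors. The only involution is then $-1$, a contradiction.

In case 3, $E$ has an automorphism of order $5$, so it is of minus type. Its noncentral involutions form five pairs $\pm e_1,\dots,\pm e_5$. Distinct $e_i$ anticommute, any four of them generate $E$, and $G_0/E$ permutes the five pairs faithfully. An involution $g\notin E$ would act on the pairs as a double transposition, say $ge_1g=e_2$ and $ge_3g=e_4$.

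Conjugation by the matrix $w=(e_1-e_2)(e_3-e_4)$ has the same effect on $e_1,\dots,e_4$. Since $E$ is absolutely irreducible on $\mathbb F_3^4$, we get $g=\pm w$. But $w^2=-4=-1$. So all involutions lie in $E$, which is too small to be transitive on $80$ vectors.

Only $d=9$ remains, with the group contained in $\mathrm{AGL}_2(3)$. This means $N=9$ for nonsymmetric solutions, or $N=18,19$ for symmetric ones. The group $\mathrm{AGL}_2(3)$ has order $432=2^4\cdot3^3$, and its nonidentity elements fix at most three points.

### B. The cases $N=9,18,19$

We treat these cases by reduction modulo a prime $p$. Extend the $p$-adic absolute value to $\mathbb C$. The residue field $k$ is algebraically closed, and a tilde will denote reduction. Extend the absolute value to $\mathbb C(s)$ by the Gauss norm, and then to the splitting field.

We use the standard fact that the residue extension of $k(s)$ is normal, and that the decomposition group $Z$, a subgroup of the Galois group, maps onto its automorphism group ([14], Ch. II, §9).

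The scaling $P\mapsto\lambda^{-N}P(\lambda^2s,\lambda x)$ preserves (5) and the Galois group. If $P=\sum f_j(s)x^j$, the heat equation reads
$$f_j'=-\tfrac12(j+1)(j+2)f_{j+2}.\tag{12}$$

*Symmetric solutions with $N=18$ or $19$.* Take $(p,e)=(13,7)$ or $(11,5)$ respectively. By (12), $f_{2j+\delta}=\kappa_jC^{(j)}(s)$, where $C$ is monic of degree $9$ with no $s^8$ term. The constants satisfy $|\kappa_j|=|p|$ for $j<e$ and $|\kappa_j|=1$ for $j\ge e$. Since $C\ne s^9$, we can scale so that $C$ has integral coefficients and $\tilde C\ne s^9$.

Substitute $x^2=p^{1/e}\eta$ in $P/(px^\delta)$ and reduce. This gives
$$\eta^e=\text{const}\cdot\tilde C/\tilde C^{(e)},$$
with a nonzero constant. The prime $e$ does not divide $432$, so the right side must be an $e$-th power in $k(s)$. Since $\deg\tilde C^{(e)}=9-e<e$, it must be a constant multiple of $(s-b)^e$ for some $b\in k$.

Thus $\tilde C$ is an eigenvector of the operator $(s-b)^e\partial_s^e/e!$, which multiplies $(s-b)^j$ by $\binom je$. These eigenvalues vanish for $j<e$. For $j=e,\dots,9$ they are
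$$1,\,8,\,10\pmod{13}\qquad\text{or}\qquad 1,\,6,\,10,\,1,\,5\pmod{11}.$$
In both cases the last eigenvalue is simple, so $\tilde C=(s-b)^9$. The absence of an $s^8$ term gives $b=0$, a contradiction.

*Nonsymmetric solutions with $N=9$.* Take $p=5$ and $\pi^4=5$. By (12), $P$ is determined by
$$f_1=945\,C,\quad C=s^4+c_2s^2+c_3s+c_4,\qquad f_0=\pi^5B,\quad \deg B\le3.$$
Scale so that the largest absolute value among the $c_i$ and the coefficients of $B$ is $1$. The other coefficients of $P$ are
$$f_3=-315C',\quad f_5=378s^2+63c_2,\quad f_7=-36s,\quad f_9=1,$$
$$f_2=-f_0',\quad f_4=f_0''/6,\quad f_6=-f_0'''/90,\quad f_8=0.$$
Hence four poles are units and five have the form $\pi\eta$ with $|\eta|\le1$. Their residues are the roots of the separable equations
$$x^4-sx^2+3(s^2+\tilde c_2)=0,\qquad 3(s^2+\tilde c_2)\eta^5-\tilde C\eta+\tilde B=0.\tag{13}$$

The roots of the quintic form an affine line over $\mathbb F_5$, on which $Z$ acts by affine maps. This action is faithful, because no nonidentity element fixes five poles. Since $5\nmid|Z|$, the group $Z$ is cyclic.

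The splitting field of the quartic contains $\sqrt{s^2+\tilde c_2}$ and $\sqrt{s^2+2\tilde c_2}$. Cyclicity therefore forces $\tilde c_2=0$, and the quartic splits over $k(r)$, where $r=\sqrt s$. An element of $Z$ fixing $r$ fixes four poles and is trivial. So the quintic also splits over $k(r)$.

The nonzero differences of its roots have fourth power $\tilde C/(3r^4)$. Thus $\tilde C=r^8+\tilde c_3r^2+\tilde c_4$ is the fourth power of a monic quadratic in $r$. Comparing the coefficients of $r^7$ and $r^6$ gives $\tilde C=r^8$. With $\eta=r\theta$ the quintic becomes
$$\theta-3\theta^5=\tilde B(r^2)/r^9.$$
The right side is a polynomial in $1/r$ with terms of degrees $3,5,7,9$ only. A root $\theta\in k(r)$ is integral over $k[1/r]$, so it is a polynomial in $1/r$, of degree at most one. Its linear coefficient must vanish, and therefore $\tilde B=0$. All the normalized coefficients now reduce to zero, a contradiction.

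### C. The result

The groups in Theorem 3 are thus unsolvable whenever their degree is at least five. In the remaining cases radicals suffice. For $N\le4$ this is classical. For symmetric solutions with $N\le9$ one solves an equation of degree at most four in $(x-c)^2$. For self-similar solutions, $z_i=c+h_i\sqrt{s-s_0}$.

**Theorem 4.** *For arbitrary initial poles, the functions $z_i(t)$ in (3) are expressible by radicals over $\mathbb C(t)$ if and only if one of the following holds:*

- *$N\le4$;*
- *the solution is symmetric and $N\le9$;*
- *the solution is self-similar.*

*In every other case, no moving pole is expressible by radicals.*

The last assertion holds because the moving poles are all conjugate, by Theorem 1. By Theorem 2, the same criterion applied to each factor $p_j$ decides the question for flat poles in any dimension.

The obstruction also applies at individual times. Let $F_0$ be the field generated over $\mathbb Q$ by $\nu$ and the initial poles. All but countably many $t$ are transcendental over $F_0$, and for these the Galois group of $P(t,\cdot)$ over $F_0(t)$ contains $G$. Outside the three listed cases, no moving pole at such a time can be obtained by radicals from $\nu$, $t$ and the initial positions.

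For nonsymmetric solutions, Theorem 3 gives $G=S_N$ as soon as there is a complex time at which exactly two poles meet. We have not shown that $G=S_N$ always holds. Nor have we classified nonlinear factors for $n\ge2$, or treated the trigonometric solutions of [3].
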